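\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newenvironment{proofclaim}{\par\noindent\textbf{Proof of the claim.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{Union ultrafilters without selective ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

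\begin{abstract}
We prove that it is consistent with $\ZFC$ that there is a union ultrafilter but no selective ultrafilter. Thus Hindman's theorem may be witnessed by an ultrafilter while Ramsey's theorem is not. Our model has no ordered-union ultrafilters, and yet it has strongly summable ultrafilters on all infinite abelian groups, a maximal topological group, and an ultrafilter that is Ramsey for all translation-invariant colourings of the countable Boolean group. The same method gives a model with a stable ordered-union ultrafilter and exactly two selective ultrafilters up to isomorphism, the least number allowed by a theorem of Blass.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with union ultrafilters, which are to Hindman's theorem what selective ultrafilters are to Ramsey's theorem. An ultrafilter on the set $\mathbb F$ of nonempty finite subsets of $\omega$ is a {\bf union ultrafilter} if it has a base of sets $\FU(X)$, where $X\subseteq\mathbb F$ is infinite and pairwise disjoint, and $\FU(X)$ is the set of nonempty finite unions of members of $X$. It is an {\bf ordered-union ultrafilter} if the sets $X$ can be taken to be block sequences. These notions are due to Blass~\cite{blass}. Blass and Hindman~\cite{bh} showed that union ultrafilters are essentially the same as strongly summable ultrafilters on $\mathbb N$, and that the images $\min(u)$ and $\max(u)$ of a union ultrafilter $u$ are P-points. If $u$ is ordered and stable, these images are non-isomorphic selective ultrafilters~\cite{blass}. In the other direction, Raghavan and Stepr\=ans~\cite{rs} obtained a model with many selective ultrafilters and no stable ordered-union ultrafilter.

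Union ultrafilters that are not ordered exist under $\CH$ (\cite[Theorem 4]{bh}; see also~\cite{krautzberger}). However, the usual ways of securing union ultrafilters, such as $\operatorname{cov}(\mathcal M)=\mathfrak c$~\cite{eisworth} or the forcing constructions of~\cite{fb}, produce stable ordered ones as well. To our knowledge, it has remained open whether the existence of a union ultrafilter implies that of an ordered-union ultrafilter, or even that of a selective ultrafilter.

The same problem arises in the study of invariant colourings. Following Petrenko and Protasov~\cite{pp}, a nonprincipal ultrafilter on a group $G$ is {\bf $G$-Ramsey} if it contains a homogeneous set for each left-invariant colouring $c:[G]^2\longrightarrow 2$. The central issue is how much weaker than selectivity this is. Corona-Garc\'{\i}a, Fern\'andez-Bret\'on and Ramos-Garc\'{\i}a proved that a $\mathbb Z$-Ramsey ultrafilter yields a P-point~\cite[Theorem 4.6]{cfr}, and that the analogous property for triples is equivalent to selectivity~\cite[Theorem 5.1]{cfr}. For the Boolean group $\mathbb B=([\omega]^{<\omega},\triangle)$, a $\mathbb B$-Ramsey ultrafilter also yields a P-point, but need not be selective, as union ultrafilters show~\cite{pp}. This leaves the possibility that a selective ultrafilter can always be extracted from a $\mathbb B$-Ramsey one.

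We settle these questions by proving that it is consistent with $\ZFC$ that there is a union ultrafilter and there are no selective ultrafilters (Theorem~\ref{thm:main} below). Consequently, selective ultrafilters cannot be obtained in $\ZFC$ from strongly summable ultrafilters, from $\mathbb B$-Ramsey ultrafilters, or from maximal topological groups (Corollary~\ref{cor:main}). We also show that a stable ordered-union ultrafilter guarantees no selective ultrafilters beyond the two found by Blass (Theorem~\ref{thm:two}).

The plan is to build a union ultrafilter $u$ under $\CH$ and to preserve it while the selective ultrafilters are destroyed one at a time. This plan, and the kind of tree forcing that we use, come from Shelah's models with a unique selective ultrafilter and with a unique P-point~\cite[Chapters VI and XVIII]{shelah}. Since $u$ is not a P-point, the usual preservation theorems do not apply. (Preservation of stable ordered-union ultrafilters by Sacks forcing is due to Zheng~\cite{zheng}.) We therefore isolate a genericity property of a base of $u$, called richness, and preserve that instead. The main point is Theorem~\ref{thm:nobase}, which says that the ultrafilters to be destroyed cannot be generated from $u$ by any finitary rule. Our tower of interval partitions is inspired by the constructions of P-points of Mathias~\cite{mathias} and Laflamme~\cite{laflamme}, and our treatment of limit stages is modelled on the Blass--Shelah theorem on preservation of P-points~\cite{bs}.

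Section 2 fixes notation and lists the results that we quote. In Section 3 we prove a partition theorem for certain finite configurations of interlaced sets, and in Section 4 we use these configurations to define and construct rich bases. Section 5 examines which ultrafilters can be obtained from a rich base. In Section 6 we destroy a single selective ultrafilter while preserving richness. Section 7 contains the iteration, its consequences, and a question.

\section{Preliminaries}

By a {\bf family} we always mean a pairwise disjoint subset of $\mathbb F$. The letters $F,H$ stand for finite, possibly empty, families, and $X,Y,Z$ for infinite ones. The following notation applies to both kinds. We write $Y\leq X$ if $Y\subseteq\FU(X)$, and we put
\[
X\res n=\{s\in X\mid s\subseteq n\},\qquad X/n=\{s\in X\mid s\cap n=\varnothing\}.
\]
The families $X/n$ are the {\bf tails} of $X$. Note that $Y\leq X$ implies $Y\res n\leq X\res n$ and $Y/n\leq X/n$. We say that $X$ is {\bf above $n$} if $X=X/n$, and {\bf above $F$} if it is above some $n$ with $F=F\res n$. The number $n$ is a {\bf cut} of $X$ if $X=(X\res n)\cup(X/n)$. For $s,t\in\mathbb F$, we write $s<t$ if $\max s<\min t$; a {\bf block sequence} is a family linearly ordered by $<$. A union ultrafilter $u$ is {\bf stable} if, given $A_n\in u$ for $n<\omega$, there is an $X$ with $\FU(X)\in u$ such that each $A_n$ includes $\FU(X/m)$ for some $m$.

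P-points and selective ultrafilters are understood to be nonprincipal ultrafilters on $\omega$. Two ultrafilters $v,v'$ on $\omega$ are {\bf nearly coherent} if $h(v)=h(v')$ for some nondecreasing finite-to-one $h:\omega\longrightarrow\omega$. We use the following standard facts.

\begin{theorem}[see \cite{bj}, Sections 4.4 and 4.5]\label{thm:selective}
If $v$ is a P-point, and $v_n\neq v$ are nonprincipal ultrafilters for $n<\omega$, then some member of $v$ belongs to no $v_n$. If $v$ is selective, then it is a P-point, and:
\begin{enumerate}
\item Every finite-to-one function is injective on a member of $v$. In particular, every finite-to-one image of $v$ is isomorphic to $v$.
\item Given $A_n\in v$ for $n<\omega$, there is an $A\in v$ such that $n'\in A_n$ whenever $n<n'$ are in $A$.
\item Player I has no winning strategy in the game where, in the $i$-th inning, I plays $A_i\in v$ and II picks $n_i\in A_i$, and II wins if $\{n_i\mid i<\omega\}\in v$.\hfill$\square$
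\end{enumerate}
\end{theorem}

We need the finite form of the Milliken--Taylor theorem.

\begin{theorem}[\cite{milliken,taylor}]\label{thm:mt}
For positive integers $k\leq l$ and $r$ there is an $m$ such that, whenever the block sequences of $k$ subsets of $m$ are $r$-coloured, there is a block sequence $B_0<\cdots<B_{l-1}$ of subsets of $m$ such that all block sequences of length $k$ from $\FU(\{B_0,\ldots,B_{l-1}\})$ have the same colour.\hfill$\square$
\end{theorem}

A forcing notion is {\bf bounding} if every function in $\omega^\omega$ in the extension is pointwise dominated by one from the ground model.

\begin{theorem}[\cite{shelah}; see also \cite{abraham}]\label{thm:iteration}
Let $\PP_\delta$ be a countable support iteration of proper bounding forcing notions.
\begin{enumerate}
\item $\PP_\delta$ is proper and bounding. If $\delta$ has uncountable cofinality, then every real in the extension appears at some stage $\alpha<\delta$.
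\item If $\CH$ holds, $\delta=\omega_2$, and each iterand is forced to have size at most $\mathfrak c$, then $\PP_\delta$ is $\aleph_2$-c.c., and each $\PP_\alpha$ with $\alpha<\delta$ has a dense subset of size at most $\aleph_1$ and preserves $\CH$.
\item Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing the iteration, and let $\alpha\leq\beta\leq\delta$ be in $N$. Suppose that $\dot p$ is a $\PP_\alpha$-name, and that $q$ is $(N,\PP_\alpha)$-generic and forces $\dot p\in\PP_\beta\cap N$ and $\dot p\res\alpha\in\dot G_\alpha$. Then there is an $(N,\PP_\beta)$-generic $q'$ such that $q'\res\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.\hfill$\square$
\end{enumerate}
\end{theorem}

\section{A partition theorem for arrays}

To prevent every finite-to-one image of $\min(u)$ and $\max(u)$ from being selective, we shall put into each member of $u$ sets that are interlaced at arbitrarily coarse scales. In this section we describe the relevant configurations and show that they have the Ramsey property.

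A {\bf tower} of length $\lambda$ is a sequence $\langle C_\xi,D_\xi\mid\xi<\lambda\rangle$ of infinite subsets of $\omega$ such that $D_\xi\subseteq C_\xi$, and $C_\xi\subseteq^* D_\eta$ whenever $\eta<\xi$. Fix such a tower. Our main theorem uses $\lambda=\omega_1$; the degenerate case $\lambda=0$ will give the result on ordered-union ultrafilters. An infinite set $C\subseteq\omega$ divides $\omega$ into {\bf $C$-intervals}: two numbers $a<b$ lie in the same one if $C\cap(a,b]=\varnothing$.

\begin{definition}\hfill
\begin{enumerate}
\item For $s,t\in\mathbb F$, we write $s<_\xi t$ if $s$ and $t$ meet the same $D_\xi$-intervals and, whenever $a\in s$ and $b\in t$ lie in the same $D_\xi$-interval, the $C_\xi$-interval of $a$ strictly precedes that of $b$.
\item A {\bf shape} is a function $\tau:\lambda\longrightarrow\omega\setminus\{0\}$ whose support $\supp\tau=\{\xi\mid\tau(\xi)>1\}$ is finite. We let $I_\tau$ be the finite set $\prod_{\xi<\lambda}\tau(\xi)$.
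\item A {\bf $\tau$-array} is a sequence $x=\langle x_i\mid i\in I_\tau\rangle$ of elements of $\mathbb F$ such that $x_i<_\xi x_j$ whenever $\xi$ is the largest ordinal at which $i$ and $j$ differ and $i(\xi)<j(\xi)$.
\end{enumerate}
\end{definition}

The entries of an array are pairwise disjoint, so we also treat an array as a finite family. For any family $X$, finite or infinite, $\Ar_\tau(X)$ is the set of $\tau$-arrays $x\leq X$; the set of all $\tau$-arrays is $\Ar_\tau$. Shapes are directed under the pointwise order. If $\tau\leq\sigma$, then $I_\tau\subseteq I_\sigma$ and each $\sigma$-array restricts to a $\tau$-array. For the {\bf trivial} shape, which has empty support, $\Ar_\tau(X)$ is just $\FU(X)$.

Suppose that $\supp\tau\subseteq\xi+1$, and let $\tau^-$ result from changing the value of $\tau$ at $\xi$ to $1$. Then a $\tau$-array amounts to a sequence of $\tau(\xi)$ many $\tau^-$-arrays, its {\bf slices}, such that each entry of an earlier slice is $<_\xi$ each entry of a later one.

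Two sets $a,b\subseteq\omega$ are {\bf $\tau$-separated} if every element of $a$ is less than every element of $b$ and, for $\xi\in\supp\tau$, no $D_\xi$-interval meets both. Two families are $\tau$-separated if their unions are. A finite set is $\tau$-separated from every set with sufficiently large minimum. For $\tau$-separated $\tau$-arrays $x,y$, let $x+y=\langle x_i\cup y_i\mid i\in I_\tau\rangle$.

\begin{lemma}\label{lem:split}
If $F$ and $X$ are $\tau$-separated families, with $X$ possibly finite, then
\[
\Ar_\tau(F\cup X)=\Ar_\tau(F)\cup\Ar_\tau(X)\cup\{x+y\mid x\in\Ar_\tau(F),\ y\in\Ar_\tau(X)\}.
\]
\end{lemma}

\begin{proof}
Any two distinct entries of a $\tau$-array meet the same $D_\xi$-intervals for some $\xi\in\supp\tau$. So, for an array in $\Ar_\tau(F\cup X)$, either all entries meet $\bigcup F$ or none does, and likewise for $\bigcup X$. The lemma follows because each relation $<_\xi$ is verified one $D_\xi$-interval at a time.
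\end{proof}

\begin{theorem}\label{thm:ramsey}
Let $\tau\leq\rho$ be shapes and $r\geq1$. There are a shape $\sigma$ and an $n<\omega$ such that, for each $\sigma$-array $x$ above $n$ and each $r$-colouring of $\Ar_\tau(x)$, there is a $\rho$-array $y\leq x$ with $\Ar_\tau(y)$ monochromatic.
\end{theorem}

\begin{proof}
Let $\supp\rho\subseteq a\in[\lambda]^{<\omega}$, and let $n$ be such that $C_\xi\setminus n\subseteq D_\eta$ for all $\eta<\xi$ in $a$. We show by induction on $|a|$ that the conclusion holds for this $n$ and some $\sigma$ supported in $a$. If $a=\varnothing$, the trivial shape works. Otherwise let $\xi=\max a$; slices and the notation $\tau^-$ will refer to this $\xi$. Take $m$ from Theorem~\ref{thm:mt} for $k=\tau(\xi)$, $l=\rho(\xi)$ and $r$.

Call $x^0,\ldots,x^{m-1}$ a \emph{stack} if these are arrays above $n$, with shapes supported in $a\setminus\{\xi\}$, and each entry of $x^p$ is $<_\xi$ each entry of $x^{p'}$ for $p<p'$. A stack remains a stack when $x^p$ is replaced by an array $y^p\leq x^p$ whose shape is supported in $a\setminus\{\xi\}$.

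\begin{claim}\label{claim:stack}
Given a stack and a shape $\theta$ supported in $a$, the members of $\Ar_\theta(\bigcup_p x^p)$ are exactly the arrays obtained as follows. Choose a block sequence $J_0<\cdots<J_{\theta(\xi)-1}$ of subsets of $m$, choose $z^p\in\Ar_{\theta^-}(x^p)$ for $p\in\bigcup_jJ_j$, and let the $j$-th slice be the entrywise union of the $z^p$ with $p\in J_j$.
\end{claim}

\begin{proofclaim}
For $\eta\in a\setminus\{\xi\}$, numbers $\geq n$ in the same $D_\eta$-interval are in the same $C_\xi$-interval. Hence all entries of a single $x^p$ meet the same $C_\xi$-intervals, and all entries in the stack meet the same $D_\xi$-intervals. Moreover, no $C_\xi$-interval, and so no $D_\eta$-interval, meets two of the sets $b_p=\bigcup x^p$. As in Lemma~\ref{lem:split}, the members of $\Ar_{\theta^-}(\bigcup_p x^p)$ are therefore exactly the entrywise unions of arrays $z^p\in\Ar_{\theta^-}(x^p)$, with $p$ ranging over a nonempty subset of $m$.

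Now let $s,s'\in\FU(\bigcup_px^p)$, and let $J,J'$ be the sets of $p$ such that $b_p$ meets $s,s'$, respectively. It remains to see that $s<_\xi s'$ if and only if $J<J'$. If $J<J'$, this follows from the definition of a stack. Otherwise $s$ includes an entry $t$ of $x^p$, and $s'$ an entry $t'$ of $x^{p'}$, with $p'\leq p$. Then either $t'<_\xi t$, or $t$ and $t'$ meet a common $C_\xi$-interval. Both alternatives rule out $s<_\xi s'$.
\end{proofclaim}

Thus a $\tau$-array generated by a stack is described by data $(\vec J,\vec z)$. Using the inductive hypothesis, choose $\sigma_0,\ldots,\sigma_{m-1}$ in this order so that $\sigma_p$ works for $\tau^-$, $\rho^-$ and $r^{N_p}$ colours. Here $N_p$ is a bound for the number of choices of all the data other than $z^p$, when $x^{p'}$ has shape $\sigma_{p'}$ for $p'<p$ and shape $\rho^-$ for $p'>p$. Such a bound can be computed from $m,\tau,\rho,\sigma_0,\ldots,\sigma_{p-1}$, since a family with $d$ members has fewer than $2^d$ nonempty unions. Let $\sigma(\xi)=m$, and let $\sigma^-$ be the pointwise maximum of the $\sigma_p$.

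Given $x$ and a colouring, let $x^p$ be the $p$-th slice of $x$, restricted to shape $\sigma_p$. For $p=m-1,\ldots,0$ in turn, the choice of $\sigma_p$ lets us replace $x^p$ by a $\rho^-$-array $y^p\leq x^p$ so that, for each choice of the other data in the current stack, the colour does not depend on $z^p\in\Ar_{\tau^-}(y^p)$. For the final stack $y^0,\ldots,y^{m-1}$, the colour depends only on $\vec J$. Apply Theorem~\ref{thm:mt} to get $B_0<\cdots<B_{l-1}$, and let the $j$-th slice of $y$ be the entrywise union of the $y^p$ with $p\in B_j$. By Claim~\ref{claim:stack}, $y$ is a $\rho$-array. For any member of $\Ar_\tau(y)$, each $J_j$ belongs to $\FU(\{B_0,\ldots,B_{l-1}\})$, so $\Ar_\tau(y)$ is monochromatic.
\end{proof}

\section{Rich bases generate union ultrafilters}

We now introduce the property that our iteration will preserve. A {\bf base} is a nonempty set $\cB$ of infinite families that is downward directed under $\leq$ and closed under taking tails.

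\begin{definition}
A set $\cE$ of finite families is {\bf extensible} (with respect to a base $\cB$ and the tower) if $\varnothing\in\cE$, $\cE$ is closed downwards under $\leq$, and for every $F\in\cE$, every shape $\tau$ and every $X\in\cB$ above $F$, there is an $x\in\Ar_\tau(X)$ with $F\cup x\in\cE$. We say that $\cE$ {\bf accepts} $X$ if every finite subset of $X$ belongs to $\cE$.
\end{definition}

If an extensible set accepts $X$, then it accepts every $Y\leq X$.

\begin{definition}
A base $\cB$ is {\bf rich} if the following conditions hold.
\begin{enumerate}[(R1)]
\item $\Ar_\tau(X)\neq\varnothing$ for every shape $\tau$ and every $X\in\cB$.
\item For every sequence $\langle Z_n\mid n<\omega\rangle$ in $\cB$ there is a $Y\in\cB$, $Y\leq Z_0$, that has infinitely many cuts $n$ with $Y/n\leq Z_n$.
\item Every extensible set accepts some member of $\cB$.
\end{enumerate}
The tower is {\bf dominating} if for every $f\in\omega^\omega$ there is a $\xi$ such that $f(c)<c'$ whenever $c<c'$ are consecutive elements of $C_\xi$.
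\end{definition}

\begin{theorem}\label{thm:ch}
Assume $\CH$ and let $\lambda\in\{0,\omega_1\}$. There are a tower of length $\lambda$ and a rich base of size at most $\aleph_1$. If $\lambda=\omega_1$, the tower is dominating. If $\lambda=0$, the base consists of block sequences.
\end{theorem}

\begin{proof}
For $\alpha<\omega_1$, let $\cE_\alpha$, $f_\alpha$ and $\langle Z^\alpha_n\mid n<\omega\rangle$ enumerate all sets of finite families, all elements of $\omega^\omega$, and all sequences of infinite families, each one appearing cofinally often. We construct families $X_\alpha$ and, if $\lambda=\omega_1$, the sets $C_\alpha,D_\alpha$. Let $\cB_\alpha$ consist of the tails of $\{\{n\}\mid n<\omega\}$ and of the $X_\xi$ with $\xi<\alpha$. Let $\Sigma_\alpha$ be the set of shapes supported in $\alpha$. Both are countable. The inductive hypothesis is that $\cB_\alpha$ is a base and that $\Ar_\tau(X)\neq\varnothing$ for $\tau\in\Sigma_\alpha$ and $X\in\cB_\alpha$. It holds at $0$ and is inherited at limits.

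At stage $\alpha$, write $\cB_\alpha=\{W_i\mid i<\omega\}$, take a cofinal sequence $\tau_0\leq\tau_1\leq\cdots$ in $\Sigma_\alpha$, and take an infinite $C$ almost contained in every $D_\xi$ already defined. Starting with $c_0=0$, choose recursively:
\begin{enumerate}
\item $Y_i\in\cB_\alpha$ above $c_i$, with $Y_i\leq W_i$ and $Y_i\leq Y_j$ for $j<i$. If all $Z_n^\alpha$ belong to $\cB_\alpha$, we also require $Y_i\leq Z^\alpha_{c_i}$.
\item $x^i\in\Ar_{\tau_i}(Y_i)$. If $\cE_\alpha$ satisfies the definition of extensibility for the members of $\cB_\alpha$ and the shapes in $\Sigma_\alpha$, we also require $x^0\cup\cdots\cup x^i\in\cE_\alpha$.
\item $c_{i+1}\in C$ larger than $f_\alpha(c_i)$ and than $\max\bigcup x^i$.
\end{enumerate}
Put $X_\alpha=\bigcup_ix^i$. Each $c_i$ is a cut of $X_\alpha$ and $X_\alpha/c_i\leq Y_i$. So $\cB_{\alpha+1}$ is a base in which the tails of $X_\alpha$ are coinitial. If $\lambda=0$, then $X_\alpha$ is a block sequence and the step is complete.

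If $\lambda=\omega_1$, put $C_\alpha=\{c_i\mid i<\omega\}$ and $D_\alpha=\{c_{i^2}\mid i<\omega\}$. Let $\tau\in\Sigma_{\alpha+1}$, and form $\tau^-$ with respect to $\alpha$. For all large $i$ we have $\tau^-\leq\tau_{i^2}$ and $\tau(\alpha)\leq 2i+1$. The arrays $x^{i^2+j}$, for $j<\tau(\alpha)$, then lie in successive $C_\alpha$-intervals within one $D_\alpha$-interval, so their restrictions to shape $\tau^-$ are the slices of a $\tau$-array. This verifies the inductive hypothesis at $\alpha+1$.

The base $\cB=\bigcup_{\alpha<\omega_1}\cB_\alpha$ satisfies (R1) by the inductive hypothesis, (R2) by clause (1), and (R3) by clause (2). Clause (3) makes the tower dominating when $\lambda=\omega_1$.
\end{proof}

We shall apply (R2) and (R3) in the following forms.

\begin{lemma}\label{lem:use}
Let $\cB$ be rich.
\begin{enumerate}
\item Let $Z_m\in\cB$ for $m<\omega$, and let $f\in\omega^\omega$ satisfy $f(n)\geq n$. There is a $Y\in\cB$, $Y\leq Z_0$, such that for infinitely many $n$ the number $m=f(n)$ is a cut of $Y$, $Y\res m=Y\res n$, and $Y/m\leq Z_m$.
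\item If $\cE$ is extensible and $F\in\cE$, then $\cE$ accepts $F\cup X$ for some $X\in\cB$ above $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (R2) to families $Z'_n\leq Z_0,Z_{f(n)}$ that are above $f(n)$. For (2), apply (R3) to the extensible set of all $H$ above $F$ with $F\cup H\in\cE$.
\end{proof}

For $A\subseteq\Ar_\tau$ and $x\in\Ar_\tau$, let $A-x$ be the set of $y$ such that $x+y$ is defined and belongs to $A$. Consider the ultrafilters on $\Ar_\tau$ that contain, for each $n$, the set of arrays above $n$. They form a compact right-topological semigroup $\Gamma_\tau$ under the usual operation
\[
A\in p+q\iff\{x\mid A-x\in q\}\in p.
\]
The next proof is a version of the Galvin--Glazer argument; see~\cite[Chapter 5]{hs}.

\begin{theorem}\label{thm:ultra}
If $\cB$ is rich, then for each shape $\tau$ the sets $\Ar_\tau(X)$, for $X\in\cB$, generate an idempotent ultrafilter $u_\tau\in\Gamma_\tau$. In particular, the sets $\FU(X)$, for $X\in\cB$, generate a stable union ultrafilter $u$.
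\end{theorem}

\begin{proof}
Call $A\subseteq\Ar_\tau$ \emph{large} if for all $\sigma\geq\tau$ and $X\in\cB$ there is an $x\in\Ar_\sigma(X)$ with $\Ar_\tau(x)\subseteq A$. By (R1), $\Ar_\tau$ is large. If $A_0$ and $A_1$ are not large, then by directedness a single pair $\rho,X$ witnesses this for both, and Theorem~\ref{thm:ramsey} shows that $A_0\cup A_1$ is not large. So the set $S$ of ultrafilters all of whose members are large is nonempty and closed. A large set meets each $\Ar_\tau(X)$ with $X\in\cB$. Hence every element of $S$ contains all these sets, and $S\subseteq\Gamma_\tau$.

We check that $S$ is a semigroup. Let $p,q\in S$, $A\in p+q$, $\sigma\geq\tau$ and $X\in\cB$. Choose $x\in\Ar_\sigma(X)$ such that $A-z\in q$ for all $z\in\Ar_\tau(x)$. Then choose $y\in\Ar_\sigma(X)$ such that $x$ and $y$ are $\sigma$-separated and $\Ar_\tau(y)\subseteq\bigcap_{z\in\Ar_\tau(x)}(A-z)$. Every member of $\FU(x+y)$ meets both $\bigcup x$ and $\bigcup y$, so Lemma~\ref{lem:split} gives $x+y\in\Ar_\sigma(X)$ and $\Ar_\tau(x+y)\subseteq A$. Thus $A$ is large.

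By the Ellis--Numakura lemma, $S$ contains an idempotent $q$. Let $A\in q$ and $A^\star=\{z\in A\mid A-z\in q\}$. Idempotence gives $A^\star\in q$, and $A^\star-z\in q$ for every $z\in A^\star$. We claim that $\cE=\{F\mid\Ar_\tau(F)\subseteq A^\star\}$ is extensible. Let $F\in\cE$, $\sigma$ and $X$ be given. We may enlarge $\sigma$ so that $\sigma\geq\tau$, and pass to a tail of $X$ so that $F$ and $X$ are $\tau$-separated. As $q\in S$, there is an $x\in\Ar_\sigma(X)$ with
\[
\Ar_\tau(x)\subseteq A^\star\cap\bigcap_{z\in\Ar_\tau(F)}(A^\star-z),
\]
and $F\cup x\in\cE$ by Lemma~\ref{lem:split}. Now (R3) yields a $Y\in\cB$ with $\Ar_\tau(Y)\subseteq A$. Therefore the sets $\Ar_\tau(X)$ generate $q$.

The last assertion is the case of the trivial shape. Stability follows by applying (R2) to a decreasing sequence.
\end{proof}

\section{Ultrafilters obtained from a rich base}

Throughout this section and the next, $\cB$ is a rich base, and $u$ and $u_\tau$ are as in Theorem~\ref{thm:ultra}. A nonprincipal ultrafilter on $\omega$ will be called {\bf remote} if it is nearly coherent with neither $\min(u)$ nor $\max(u)$. The first lemma explains the purpose of the tower.

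\begin{lemma}\label{lem:remote}
If the tower is dominating, then every selective ultrafilter is remote.
\end{lemma}

\begin{proof}
Otherwise, for $\mu=\min$ or $\mu=\max$, there is a nondecreasing finite-to-one $h$ such that $h(\mu(u))$ is selective. As the tower is dominating, there is a $\xi$ such that $h$ is strictly increasing on $C_\xi$. By selectivity, there is an $X\in\cB$ such that $\{h(\mu(s))\mid s\in\FU(X)\}$ meets each $h[D_\xi]$-interval at most once.

By (R1), there are $s_0<_\xi\cdots<_\xi s_4$ in $\FU(X)$. The numbers $a_j=\mu(s_j)$ lie in one $D_\xi$-interval, and in strictly increasing $C_\xi$-intervals. Each of $(a_0,a_2]$ and $(a_2,a_4]$ contains two elements of $C_\xi$, so $h(a_0)<h(a_2)<h(a_4)$. By the choice of $X$, there is a $d\in D_\xi$ with $h(a_0)<h(d)\leq h(a_2)$. Then $a_0<d<a_4$, a contradiction.
\end{proof}

When $\lambda=0$, the next lemma is a consequence of Blass's canonical partition theorem~\cite[Theorem 4.2]{blass}.

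\begin{lemma}\label{lem:images}
No ultrafilter of the form $g(u_\tau)$, with $g:\Ar_\tau\longrightarrow\omega$, is remote.
\end{lemma}

\begin{proof}
Suppose that $v=g(u_\tau)$ is nonprincipal. ``Almost all'' will refer to $u_\tau$. For $x\in\Ar_\tau$, let $v_x$ be the image of $u_\tau$ under $y\longmapsto g(x+y)$. By idempotence, $A\in v$ if and only if $A\in v_x$ for almost all $x$; and $A\in v_x$ if and only if $A\in v_{x+y}$ for almost all $y$. There is a $Z\in\cB$ for which one of the following cases holds.
\begin{description}
\item[Case 1] $v_x$ is nonprincipal for all $x\in\Ar_\tau(Z)$.
\item[Case 2] $v_x$ is principal, say concentrated at $g'(x)$, for all $x\in\Ar_\tau(Z)$. Then $g'(u_\tau)=v$, and for each such $x$ we have $g'(x+y)=g'(x)$ for almost all $y$. In this case we replace $g$ by $g'$.
\end{description}
For each $m$, choose $Z_m\leq Z$ in $\cB$ so that $\{0,\ldots,m-1\}$ and $\bigcup Z_m$ are $\tau$-separated, $g(y)\geq m$ for all $y\in\Ar_\tau(Z_m)$, and for all such $y$ and all $x\in\Ar_\tau(Z\res m)$,
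\[
g(x+y)\geq m\ \text{ in Case 1},\qquad g(x+y)=g(x)\ \text{ in Case 2}.
\]
Let $f(n)\geq n$ exceed all values of $g$ on $\Ar_\tau(Z\res n)$. Lemma~\ref{lem:use}(1) gives a $Y\leq Z$ in $\cB$ with cuts $0=m_0<m_1<\cdots$ such that $Y/m_i\leq Z_{m_i}$, and $g(x)<m_i$ for all $x\in\Ar_\tau(Y\res m_i)$. Let $h$ take the value $i$ on $[m_i,m_{i+1})$.

Take $z\in\Ar_\tau(Y)$, and let $z_0$ be its entry at the zero index. Lemma~\ref{lem:split} applies to $z$ at each of the cuts $m_i$. In Case 1, let $i=h(\max z_0)$. Then $z\leq Y\res m_{i+1}$, so $g(z)<m_{i+1}$. Also, $z$ has the form $y$ or $x+y$ with $x\leq Y\res m_i$ and $y\leq Y/m_i$, so $g(z)\geq m_i$. Thus $h(g(z))=h(\max z_0)$.

In Case 2, let $i=h(\min z_0)$. Then $z\leq Y/m_i$, so $g(z)\geq m_i$. Also, $z$ has the form $x$ or $x+y$ with $x\leq Y\res m_{i+1}$ and $y\leq Y/m_{i+1}$, so $g(z)=g(x)<m_{i+1}$. Thus $h(g(z))=h(\min z_0)$.

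Since $z\longmapsto z_0$ sends $u_\tau$ to $u$, the ultrafilter $h(v)$ is $h(\max(u))$ or $h(\min(u))$.
\end{proof}

We need to extend this from functions to a much wider class of reductions. A {\bf finitary rule} is a map $e$ from finite families to subsets of $\omega$ such that $H\leq F$ implies $e(H)\subseteq e(F)$. For infinite $X$, we put $e(X)=\bigcup\{e(F)\mid F\in[X]^{<\omega}\}$. The extended map is still monotone with respect to $\leq$.

\begin{theorem}\label{thm:nobase}
Let $v$ be a remote P-point, and let $e$ be a finitary rule with $e(X)\in v$ for all $X\in\cB$. Then there is an $A\in v$ such that $e(X)\not\subseteq A$ for all $X\in\cB$.
\end{theorem}

\begin{proof}
Suppose instead that the sets $e(X)$ generate $v$. For each finite family $F$, let $\mathcal V_F$ be the filter generated by the cofinite sets and the sets $e(F\cup X)$, for $X\in\cB$ above $F$. Then $\mathcal V_F\subseteq v$. Whenever $\mathcal V_F\neq v$, choose an ultrafilter $v_F\neq v$ extending $\mathcal V_F$. There are only countably many $F$, so there is a $Z\in\cB$ such that $e(Z)$ belongs to none of the $v_F$. If $F\leq Z$, then $F\cup(Z/n)\leq Z$ for large $n$, so $e(Z)\in\mathcal V_F$. Consequently,
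\begin{equation}\label{eq:filter}
\mathcal V_F=v\quad\text{for every }F\leq Z.
\end{equation}

Now define
\[
e^*(F)=\bigcap\{e(F\cup X)\mid X\in\cB\text{ is above }F\},\qquad
\cE=\{F\leq Z\mid e^*(F)=\varnothing\}.
\]
The map $e^*$ is monotone, so $\cE$ is closed downwards. Also $\varnothing\in\cE$, because $v$ is nonprincipal. Since $e(F)\subseteq e^*(F)$ and no $e(X)$ with $X\in\cB$ is empty, $\cE$ accepts no member of $\cB$. By (R3), $\cE$ is not extensible. So there are $F\in\cE$, a shape $\tau$, and an $X_0\in\cB$ above $F$, which we may take to be $\leq Z$, such that $e^*(F\cup x)\neq\varnothing$ for every $x\in\Ar_\tau(X_0)$. For such $x$, let $g(x)=\min e^*(F\cup x)$.

If $X\leq X_0$ is in $\cB$ and $x\in\Ar_\tau(X)$, then for large $n$,
\[
g(x)\in e(F\cup x\cup(X/n))\subseteq e(F\cup X).
\]
Hence $g(u_\tau)$ contains $e(F\cup X)$ for every $X\in\cB$ above $F$. These sets have empty intersection, as $F\in\cE$. So $g(u_\tau)$ is nonprincipal and extends $\mathcal V_F$. By~\eqref{eq:filter} it equals $v$, contrary to Lemma~\ref{lem:images}.
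\end{proof}

\section{Destroying a selective ultrafilter while preserving richness}

In this section we fix a selective ultrafilter $v$. We define a forcing notion, in the style of~\cite[Chapters VI and XVIII]{shelah}, that prevents $v$ from being extended to a P-point, and we prove that it preserves richness when $v$ is remote.

Here $2^n$ is the set of binary sequences of length $n$. A {\bf tree} is a nonempty set $T\subseteq\bigcup_{m<\omega}\prod_{n<m}2^n$ that is closed under initial segments and has no maximal nodes. We write $T(m)$ for the finite set of its nodes of length $m$, $T_s$ for the subtree of nodes comparable with $s$, and $[T]$ for the compact set of its branches. Put
\[
A_m(T)=\{n\geq m\mid(\forall s\in T(m))(\forall w\in2^m)(\exists b\in[T_s])(w\subseteq b(n))\}.
\]
These sets decrease as $m$ increases.

\begin{definition}
$\QQ_v$ is the set of trees $T$ such that $A_m(T)\in v$ for every $m$, ordered by inclusion.
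\end{definition}

If $T$ is a condition, then so is $T_s$ for each $s\in T$, and $\{T_s\mid s\in T(m)\}$ is predense below $T$. A finite union of conditions is a condition. A generic filter determines a branch $\langle r_n\mid n<\omega\rangle$ through all of its trees. Note also that a tree $T$ is a condition provided that there are numbers $m_i,n_i$ with
\begin{equation}\label{eq:criterion}
m_0<m_1<\cdots,\qquad n_i\in A_{m_i}(T),\qquad\{n_i\mid i<\omega\}\in v.
\end{equation}

\begin{lemma}\label{lem:fusion}
Given $T\in\QQ_v$ and open dense sets $\mathcal D_i$ for $i<\omega$, there is a $T'\leq T$ such that, for each $i$, we have $T'_s\in\mathcal D_i$ for all sufficiently long $s\in T'$. Moreover, $\QQ_v$ is proper and bounding.
\end{lemma}

\begin{proof}
We describe a strategy for player I in the game of Theorem~\ref{thm:selective}(3). Let $T^0=T$ and $m_0=0$. In the $i$-th inning, I plays $A_{m_i}(T^i)$ and II answers with $n_i$. Put $m_{i+1}=n_i+1$. For each $s\in T^i(m_{i+1})$ choose $R^s\leq T^i_s$ in $\mathcal D_i$, and let $T^{i+1}$ be the union of these $R^s$. Take a run that II wins, and let $T'=\bigcap_iT^i$. Since $T'(m_{i+1})=T^i(m_{i+1})$, the tree $T'$ satisfies~\eqref{eq:criterion}. Also $T'_s\leq R^s$ for $s\in T'(m_{i+1})$, which proves the first assertion.

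As levels are finite, it follows that $\QQ_v$ is bounding. For properness, let $N$ be a countable elementary submodel containing $v$ and $T$, let the $\mathcal D_i$ list the open dense sets in $N$, and choose all the $R^s$ in $N$. Then $T'$ is $(N,\QQ_v)$-generic.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $T\in\QQ_v$ and $k<\omega$. There are an $L\in v$ and a function $\ell:L\longrightarrow\omega$ tending to infinity, with $k\leq\ell(n)\leq n$, that have the following property. Suppose that $\varnothing\neq R_n\subseteq2^{\ell(n)}$ for $n\in L$, and that
\[
\{n\in L\mid w\text{ has an extension in }R_n\}\in v\quad\text{for every }w\in2^{<\omega}.
\]
Then there is a $T'\leq T$ such that $b(n)\res\ell(n)\in R_n$ for all $b\in[T']$ and $n\in L$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:selective}(2), choose $L=\{n_0<n_1<\cdots\}\in v$ with $n_0\in A_k(T)$ and $n_{i+1}\in A_{n_i+1}(T)$. Let $\ell(n_0)=k$ and $\ell(n_{i+1})=n_i+1$. Then any node of length $\ell(n_i)$ extends to a node $t$ of length $\ell(n_{i+1})$ with any prescribed value of $t(n_i)\res\ell(n_i)$.

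Given the $R_n$, the set $K$ of branches of $T$ obeying all the restrictions is therefore nonempty. It is closed, so $K=[T']$ for a tree $T'$. Let $s\in T'$ and $w\in2^{<\omega}$, and pick $b\in K$ extending $s$. If $\ell(n)\geq|s|$ and $w$ has an extension in $R_n$, then $b\res\ell(n)$ can be continued to some $b'\in K$ with $w\subseteq b'(n)$. The set of such $n$ is in $v$, so $T'$ is a condition.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $G$ be $\QQ_v$-generic over $V$, and let $V'$ be a forcing extension of $V[G]$ in which every element of $\omega^\omega$ is dominated by one from $V$. Then no P-point of $V'$ extends $v$.
\end{lemma}

\begin{proof}
Suppose that $v'\supseteq v$ is a P-point in $V'$. There are $z\in2^\omega$ and $B\in v'$ such that, for each $j$, we have $r_n(j)=z(j)$ for all but finitely many $n\in B$. Choose $\varepsilon<2$ such that $z(j)\neq\varepsilon$ for infinitely many $j$. By the assumption on $V'$, there is a strictly increasing $f\in V$, with $f(k)>k$, such that
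\begin{equation}\label{eq:kill}
\text{if $n\in B$ and $f(k)\leq n$, then $r_n$ is not constantly $\varepsilon$ on $[k,f(k))$.}
\end{equation}

Work in $V$ with any $T\in\QQ_v$. Take $L$ and $\ell\geq f(0)$ from Lemma~\ref{lem:prune}. For $n\in L$, let $k_n$ be largest with $f(k_n)\leq\ell(n)$, and let $R_n$ consist of the elements of $2^{\ell(n)}$ that are constantly $\varepsilon$ on $[k_n,f(k_n))$. Since $k_n$ tends to infinity, the lemma applies to these $R_n$. By density, there is thus an $L\in v$ such that, for every $n\in L$, the sequence $r_n$ is constantly $\varepsilon$ on some interval $[k,f(k))$ with $f(k)\leq n$. By~\eqref{eq:kill}, $L\cap B=\varnothing$, a contradiction.
\end{proof}

When we speak of richness in a forcing extension, the tower and the set $\cB$ are those of the ground model. Shapes and arrays are then unchanged, whereas (R2) and (R3) refer to all sequences and extensible sets in the extension.

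\begin{lemma}\label{lem:easy}
In a proper bounding extension, for every sequence $\langle Z_n\mid n<\omega\rangle$ in $\cB$ there is a ground model sequence $\langle Z'_n\mid n<\omega\rangle$ in $\cB$ with $Z'_n\leq Z_n$ for all $n$. Conditions {\rm(R1)} and {\rm(R2)} remain true, and a dominating tower remains dominating.
\end{lemma}

\begin{proof}
By properness, the $Z_n$ belong to a countable ground model subset of $\cB$. By directedness, there is a decreasing ground model sequence $\langle W_m\mid m<\omega\rangle$ in $\cB$ such that for each $n$ some $W_m$ is $\leq Z_n$. Take a ground model $f$ with $W_{f(n)}\leq Z_n$ for all $n$, and let $Z'_n=W_{f(n)}$. This proves the first assertion, which implies (R2). The rest is immediate.
\end{proof}

\begin{theorem}\label{thm:successor}
If $v$ is a remote selective ultrafilter, then $\QQ_v$ forces that $\cB$ is rich.
\end{theorem}

\begin{proof}
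Only (R3) needs proof. Let $T$ force that $\dot\cE$ is extensible. By Lemma~\ref{lem:fusion} we may assume that, for each finite family $F$, the condition $T_s$ decides ``$F\in\dot\cE$'' for all sufficiently long $s\in T$. Define
\[
K_F=\{b\in[T]\mid(\exists m)(T_{b\res m}\Vdash F\in\dot\cE)\},\qquad K_X=\bigcap\{K_F\mid F\in[X]^{<\omega}\}.
\]
Each $K_F$ is clopen in $[T]$, and a condition $T'\leq T$ forces $F\in\dot\cE$ if and only if $[T']\subseteq K_F$. We have $K_\varnothing=[T]$, and $Y\leq X$ implies $K_X\subseteq K_Y$, for finite as well as infinite families. Our goal is to find $T'\leq T$ and $Y\in\cB$ with $[T']\subseteq K_Y$.

\begin{claim}\label{claim:branch}
If $T'\leq T$ and $[T']\subseteq K_F$, then $[T']\cap K_{F\cup X}\neq\varnothing$ for some $X\in\cB$ above $F$.
\end{claim}

\begin{proofclaim}
The ground model set $\{H\mid[T']\cap K_H\neq\varnothing\}$ consists of those $H$ that some extension of $T'$ forces into $\dot\cE$. It is therefore extensible, and it contains $F$. Apply Lemma~\ref{lem:use}(2) and the compactness of $[T']$.
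\end{proofclaim}

\begin{claim}\label{claim:values}
Let $s\in T(m)$, $w\in2^m$ and $F=F\res m$, and suppose that $[T_s]\subseteq K_F$. There are a $Z\in\cB$ above $m$ and a $B\in v$ such that, for each $n\in B$, some $b\in[T_s]\cap K_{F\cup Z}$ satisfies $w\subseteq b(n)$.
\end{claim}

\begin{proofclaim}
Take $L$ and $\ell\geq m$ from Lemma~\ref{lem:prune} for the condition $T_s$. Define a finitary rule by
\[
e(H)=\{n\in L\mid\text{no }b\in[T_s]\cap K_{F\cup(H/m)}\text{ satisfies }w\subseteq b(n)\}.
\]
By compactness, the same formula describes $e(X)$ for infinite $X$. If $e(X)\notin v$ for some $X\in\cB$, then $Z=X/m$ and $B=L\setminus e(X)$ are as required.

Otherwise, Theorem~\ref{thm:nobase} gives an $A\in v$ with $e(X)\not\subseteq A$ for all $X\in\cB$. Let $R_n=2^{\ell(n)}$ for $n\in L\cap A$, and let $R_n$ be the set of extensions of $w$ in $2^{\ell(n)}$ for $n\in L\setminus A$. Lemma~\ref{lem:prune} gives a $T'\leq T_s$ such that $w\subseteq b(n)$ for all $b\in[T']$ and $n\in L\setminus A$. By Claim~\ref{claim:branch}, there are $X\in\cB$ and $b\in[T']$ with $b\in K_{F\cup X}\subseteq K_{F\cup(X/m)}$. For $n\in e(X)\setminus A$ we now have $w\subseteq b(n)$, contrary to the description of $e(X)$.
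\end{proofclaim}

For each $m$ there are only finitely many triples $s,w,F$ as in Claim~\ref{claim:values}, and its conclusion persists when $Z$ and $B$ are made smaller. Fix $Z_m$ and $B_m$ that work for all these triples. By Theorem~\ref{thm:selective}(2), choose $B\in v$ such that $B\setminus m\subseteq B_m$ whenever $m-1\in B$. Choose $f(n)>n$ with $f(n)-1\in B$, so large that $T_s$ decides ``$F\in\dot\cE$'' whenever $s\in T(f(n))$ and $F=F\res n$. Apply Lemma~\ref{lem:use}(1) to obtain $Y\in\cB$ and values $m_0<m_1<\cdots$ of $f$ as in that lemma, and replace $Y$ by $Y/m_0$. Then $Y\res m_0=\varnothing$ and, for every $i$:
\begin{enumerate}
\item $m_i$ is a cut of $Y$, and $Y/m_i\leq Z_{m_i}$;
\item $T_s$ decides ``$Y\res m_i\in\dot\cE$'' for every $s\in T(m_i)$;
\item $B\setminus m_i\subseteq B_{m_i}$, and $m_{i+1}-1\in B$.
\end{enumerate}
By (3) and Theorem~\ref{thm:selective}(1), we can pick $n_i\in B\cap[m_i,m_{i+1})$ so that $\{n_i\mid i<\omega\}\in v$.

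We construct sets $S_i\subseteq T(m_i)$ such that $[T_s]\subseteq K_{Y\res m_i}$ for all $s\in S_i$. Let $S_0=T(m_0)$. Given $s\in S_i$ and $w\in2^{m_i}$, use $n_i\in B_{m_i}$ to choose
\[
b_{s,w}\in[T_s]\cap K_{(Y\res m_i)\cup Z_{m_i}}\quad\text{with}\quad w\subseteq b_{s,w}(n_i).
\]
Let $S_{i+1}$ consist of all the nodes $b_{s,w}\res m_{i+1}$. By (1), $b_{s,w}\in K_Y\subseteq K_{Y\res m_{i+1}}$. By (2), it follows that $[T_t]\subseteq K_{Y\res m_{i+1}}$ for every $t\in S_{i+1}$.

Let $T'$ be the set of initial segments of members of $\bigcup_iS_i$. This is a tree with $T'(m_i)=S_i$ and $n_i\in A_{m_i}(T')$, so it is a condition by~\eqref{eq:criterion}. Finally, $[T']\subseteq\bigcap_iK_{Y\res m_i}=K_Y$, so $T'$ forces that $\dot\cE$ accepts $Y$.
\end{proof}

\section{A model with a union ultrafilter and no selective ultrafilters}

It remains to iterate the forcing notions of the previous section. We begin with limit stages.

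\begin{theorem}\label{thm:limit}
Let $\PP_\delta$ be a countable support iteration of proper bounding forcing notions, with $\delta$ a limit ordinal. If $\cB$ is a rich base and every $\PP_\alpha$ with $\alpha<\delta$ forces that $\cB$ is rich, then so does $\PP_\delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, only (R3) is at issue. A set of finite families is coded by a real, and its extensibility is absolute. So Theorem~\ref{thm:iteration}(1) takes care of the case of uncountable cofinality. Assume that $0=\delta_0<\delta_1<\cdots$ is cofinal in $\delta$, write $G_n$ for the generic filter on $\PP_{\delta_n}$, and let $p\in\PP_\delta$ force that $\dot\cE$ is extensible.

For $r\leq p$ with $r\res\delta_n\in G_n$, define in $V[G_n]$
\[
\cE_n(r)=\{F\mid(\exists r'\leq r)(r'\res\delta_n\in G_n\text{ and }r'\Vdash_{\PP_\delta}F\in\dot\cE)\}.
\]
This set is extensible. Indeed, let $r'$ witness $F\in\cE_n(r)$, and let $\tau$ and $X$ be given. The conditions that force $F\cup x\in\dot\cE$ for some particular $x\in\Ar_\tau(X)$ are dense below $r'$. Their restrictions to $\delta_n$ are dense below $r'\res\delta_n$, so one of these restrictions is in $G_n$.

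Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing the iteration, the tower, $\cB$, $p$, $\dot\cE$ and $\langle\delta_n\mid n<\omega\rangle$. By (R3), $\cE_0(p)$ accepts some $X^*\in\cB$. List the sequences in $\cB$ that belong to $N$ as $\langle Z^j_m\mid m<\omega\rangle$, for $j<\omega$. Apply (R2) to a sequence whose $m$-th term is $\leq X^*,Z_m^0,\ldots,Z_m^m$. We get a $Y\in\cB$, accepted by $\cE_0(p)$, such that
\begin{equation}\label{eq:cover}
\text{for each $j$, infinitely many cuts $m$ of $Y$ satisfy $Y/m\leq Z^j_m$.}
\end{equation}

We construct $(N,\PP_{\delta_n})$-generic conditions $q_n$ with $q_{n+1}\res\delta_n=q_n$, and $\PP_{\delta_n}$-names $\dot p_n$, such that $q_n$ forces the following:
\begin{enumerate}[(a)]
\item $\dot p_n\in\PP_\delta\cap N$, $\dot p_n\res\delta_n\in G_n$, and $\dot p_n\leq\dot p_k$ for $k<n$;
\item $\dot p_n\Vdash_{\PP_\delta}Y\res n\in\dot\cE$;
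\item $\cE_n(\dot p_n)$ accepts $Y$.
\end{enumerate}
Start with the trivial $q_0$ and $p_0=p$. For the inductive step, work in $V[G_n]$ with $q_n\in G_n$.

For each $F\in\cE_n(p_n)$, take a witness $r'\leq p_n$. Since $\cB$ is rich at stage $\delta_{n+1}$, Lemma~\ref{lem:use}(2) shows that $r'\res\delta_{n+1}$ forces that $\cE_{n+1}(r')$ accepts $F\cup X$ for some $X\in\cB$ above $F$. Choose $r''\leq r'\res\delta_{n+1}$ in $\PP_{\delta_{n+1}}$, with $r''\res\delta_n\in G_n$, that forces this for a particular $X=X_F$. Let $r_F$ be $r''$ followed by $r'\res[\delta_{n+1},\delta)$. The condition $r''$ forces $\cE_{n+1}(r_F)=\cE_{n+1}(r')$. Thus $r_F\leq p_n$, $r_F\res\delta_n\in G_n$, $r_F\Vdash F\in\dot\cE$, and
\begin{equation}\label{eq:next}
r_F\res\delta_{n+1}\Vdash\text{``$\cE_{n+1}(r_F)$ accepts $F\cup X_F$''}.
\end{equation}

By directedness and Lemma~\ref{lem:easy}, there is a sequence $\langle Z_m\mid m<\omega\rangle\in V$ in $\cB$ such that $Z_m\leq X_F$ whenever $F=F\res m$ is in $\cE_n(p_n)$. By elementarity, we may take both the map $F\longmapsto(r_F,X_F)$ and this sequence in $N[G_n]$. As $q_n$ is generic, $N[G_n]\cap V=N$. So the sequence and each $r_F$ belong to $N$.

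By~\eqref{eq:cover}, there is a cut $m>n$ of $Y$ with $Y/m\leq Z_m$. By (c), $F=Y\res m$ belongs to $\cE_n(p_n)$. Put $p_{n+1}=r_F$, and note that $Y\leq F\cup X_F$. Back in $V$, let $\dot p_{n+1}$ name this condition, and obtain $q_{n+1}$ by applying Theorem~\ref{thm:iteration}(3) to $q_n$ and $\dot p_{n+1}\res\delta_{n+1}$. Then (a) and (b) hold by the choice of $r_F$, and (c) holds by~\eqref{eq:next}.

Let $q=\bigcup_nq_n\in\PP_\delta$. For each $k$, $q$ forces $\dot p_k\res\delta_n\in G_n$ for all $n$. As in the proof of preservation of properness, it follows that $q$ forces $\dot p_k$ into the generic filter. In particular, $q$ is compatible with $p$, and by (b) it forces that $\dot\cE$ accepts $Y$.
\end{proof}

\begin{lemma}\label{lem:model}
Assume $\CH$ and $\diamondsuit(S)$, where $S=\{\alpha<\omega_2\mid\operatorname{cf}\alpha=\omega_1\}$, and let $\cB$ be a rich base. There is a proper, bounding, cardinal-preserving extension in which $\cB$ is rich and no selective ultrafilter is remote.
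\end{lemma}

\begin{proof}
We define a countable support iteration of length $\omega_2$, with the bookkeeping that is customary for destroying ultrafilters (see~\cite[Chapter VI]{shelah}). At $\alpha\in S$, read the $\alpha$-th term of the diamond sequence as a $\PP_\alpha$-name $\dot v_\alpha$ for a subset of $\mathcal P(\omega)$. If, in $V[G_\alpha]$, the set $v_\alpha$ is a remote selective ultrafilter, we force with $\QQ_{v_\alpha}$. In all other cases the iterand is trivial. By Theorems~\ref{thm:successor} and~\ref{thm:limit}, $\cB$ is rich at every stage up to and including $\omega_2$. By Theorem~\ref{thm:iteration}, the iteration is proper, bounding and $\aleph_2$-c.c., and $\CH$ holds at all intermediate stages.

Suppose that $v$ is a remote selective ultrafilter in the final model $V[G]$. By the $\aleph_2$-c.c.\ and Theorem~\ref{thm:iteration}(1), there is a ground model club such that, for each $\alpha\in S$ in this club, a fixed name for $v$ restricts to a $\PP_\alpha$-name for $v\cap V[G_\alpha]$, and this set is a selective ultrafilter of $V[G_\alpha]$. The diamond sequence guesses the restricted name at some such $\alpha$, so $v_\alpha=v\cap V[G_\alpha]$.

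The ultrafilter $v_\alpha$ is remote in $V[G_\alpha]$. Otherwise there are $h$ and $\mu\in\{\min,\max\}$ witnessing near coherence, and $h(v)$ contains $h[\mu[\FU(X)]]$ for every $X\in\cB$. These sets still generate $h(\mu(u))$ in $V[G]$, so $v$ would not be remote. Hence we forced with $\QQ_{v_\alpha}$ at stage $\alpha$. By Lemma~\ref{lem:kill}, no P-point of $V[G]$ extends $v_\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
It is relatively consistent with $\ZFC$ that there is a stable union ultrafilter, generated by $\aleph_1$ sets, and there are no selective ultrafilters.
\end{theorem}

\begin{proof}
Start in the constructible universe. Take a dominating tower and a rich base $\cB$ from Theorem~\ref{thm:ch} with $\lambda=\omega_1$, and pass to the extension given by Lemma~\ref{lem:model}. There, $\cB$ generates a stable union ultrafilter by Theorem~\ref{thm:ultra}. The tower is still dominating, so every selective ultrafilter is remote by Lemma~\ref{lem:remote}. But no selective ultrafilter is remote in this model.
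\end{proof}

Recall that an ultrafilter on an abelian semigroup is {\bf strongly summable} if it has a base of sets each consisting of all finite sums of some infinite sequence. A Hausdorff topological group is {\bf maximal} if it has no isolated points but every strictly finer topology has one. Maximal groups are extremally disconnected.

\begin{corollary}\label{cor:main}
It is relatively consistent with $\ZFC$ that there are neither selective nor ordered-union ultrafilters, while all of the following hold.
\begin{enumerate}
\item There are nonprincipal strongly summable ultrafilters on $\mathbb N$ and on every infinite abelian group.
\item There is a $G$-Ramsey ultrafilter on every group $G$ that contains an infinite Boolean subgroup.
\item There is a countable maximal topological group.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in the model of Theorem~\ref{thm:main}, and let $u$ be its union ultrafilter. If $u'$ were an ordered-union ultrafilter, then the P-point $\max(u')$ (see~\cite{bh}) would be selective. Indeed, given a partition of $\omega$ into finite intervals, there is a block sequence $X$ with $\FU(X)\in u'$ and no member contained in a single interval. Then $\max[X]\in\max(u')$ meets each interval at most once.

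For (1), choose recursively a sequence $\langle g_n\mid n<\omega\rangle$ whose finite sums are all distinct, and take the image of $u$ under $s\longmapsto\sum_{n\in s}g_n$.

For (2), it suffices to treat $G=\mathbb B$. Given an invariant colouring $c$, take $\FU(X)\in u$ on which $s\longmapsto c(\{\varnothing,s\})$ is constant. For distinct $s,t\in\FU(X)$ we have $s\mathbin\triangle t\in\FU(X)$ and $c(\{s,t\})=c(\{\varnothing,s\mathbin\triangle t\})$, so $\FU(X)$ is homogeneous.

For (3), as in Malykhin's construction~\cite{malykhin}, take the subgroups $\FU(X)\cup\{\varnothing\}$, with $\FU(X)\in u$, as a neighbourhood base at the identity of $\mathbb B$. This gives a Hausdorff group topology in which the punctured neighbourhoods of each point generate an ultrafilter. Such a topology is maximal.
\end{proof}

The empty tower yields the corresponding optimal result for ordered-union ultrafilters.

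\begin{theorem}\label{thm:two}
It is relatively consistent with $\ZFC$ that there is a stable ordered-union ultrafilter and there are exactly two selective ultrafilters up to isomorphism.
\end{theorem}

\begin{proof}
Start in the constructible universe, and apply Lemma~\ref{lem:model} to the base given by Theorem~\ref{thm:ch} with $\lambda=0$. In the extension, this base generates a stable ordered-union ultrafilter $u$. By~\cite{blass}, $\min(u)$ and $\max(u)$ are non-isomorphic selective ultrafilters. Every selective ultrafilter is nearly coherent with one of them, and hence isomorphic to it by Theorem~\ref{thm:selective}(1).
\end{proof}

Theorem~\ref{thm:nobase} applies to all remote P-points, but the proof of Theorem~\ref{thm:successor} uses selectivity in order to handle just one coordinate $n_i$ between consecutive cuts. We do not know whether the other remote P-points can be destroyed as well.

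\begin{question}
Is it consistent that there is a union ultrafilter $u$ such that every P-point is nearly coherent with $\min(u)$ or with $\max(u)$?
\end{question}

\end{document}
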